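\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title[Length and inradius of closed space curves]{A short proof of the sharp inequality between\\ length and inradius of closed space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Ghomi and Wenk that a closed
curve in Euclidean 3-space whose convex hull contains a unit sphere has length
at least $4\pi$, with equality only for the baseball curve. The inequality comes
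from a summation by parts over spherical caps, and the case of equality from a
pair of mutually polar cones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{convex hull} $\conv(\gamma)$ of a curve $\gamma$ in $\R^3$ is the
smallest convex set containing it, and the \emph{inradius} of this set is the
radius of a largest ball inside it. The \emph{baseball curve} $B$ is the union
of the four semicircles
\begin{equation}\label{eq:baseball}
(\pm1,\cos\theta,\sin\theta),\qquad(\cos\theta,\pm1,-\sin\theta),
\qquad 0\leq\theta\leq\pi.
\end{equation}
They join with matching tangents at the points $(\pm1,\pm1,0)$ to form a simple
closed curve. We give a new proof of:

\begin{thm}[Ghomi--Wenk \cite{gw2024}]\label{thm:main}
If a closed rectifiable curve $\gamma\colon[a,b]\to\R^3$ has length $L>0$, and
$\conv(\gamma)$ has inradius $r$, then
\begin{equation}\label{eq:main}
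L\geq4\pi r.
\end{equation}
Equality holds if and only if, after an isometry of $\R^3$ and a
reparameterization, $\gamma$ traces $rB$ once. In particular, $\gamma$ is then a
simple $\C^{1,1}$ curve on a sphere of radius $\sqrt2\,r$, made of four
consecutive semicircles of length $\pi r$.
\end{thm}

For curves which stay outside the inscribed sphere, this was conjectured by
Zalgaller \cite{zalgaller1996}. Ghomi \cite{ghomi2018} obtained
$L\geq6\sqrt3\,r$ for those curves. Ghomi and Wenk settled the conjecture in
\cite{gw2021}, and building on that paper removed the restriction in
\cite{gw2024}. With $r=1$, these works study the \emph{horizon} $H(\gamma)$, which
is the integral, over the tangent planes of the unit sphere $\S^2$, of the number
of times that $\gamma$ meets the plane. Since $H\geq8\pi$, the task is to show that
$H\leq2L$ for a shortest curve. Ghomi and Wenk unfold that curve into the plane,
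cut it into spirals, and bound the horizon of each spiral by polygonal
approximation and a variational argument. For the case of equality they refine
this argument, and then use sets of positive reach and nested partitions.

We keep three of their ideas: passing to a shortest curve, deforming it radially,
and counting crossings of tangent planes. The analysis of spirals is replaced by
the following observation. For a smooth closed unit speed curve, integration by
parts gives
$$
\frac{H}{2}=\int\frac{2\sqrt{d^2-1}}{d^2}\,\langle\gamma,-\gamma''\rangle\,dt,
\qquad\qquad L=\int\langle\gamma,-\gamma''\rangle\,dt,
$$
where $d$ is the distance from the origin to the tangent line, and the fraction is
read as $0$ when $d\leq1$. The second identity is classical; see
\cite{chakerian1964}. The fraction never exceeds $1$, and on a shortest curve one
expects $\langle\gamma,-\gamma''\rangle\geq0$, which would give $H\leq2L$. Since a
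shortest curve is not known in advance to be smooth, these formulas serve only as
motivation. We prove the sign condition for second differences (Section
\ref{sec:minimal}), compute the area of a piece of a spherical cap (Section
\ref{sec:caps}), and sum by parts (Section \ref{sec:sum}). This establishes
\eqref{eq:main}, and shows that an extremal curve lies on a sphere. The support
planes of that curve which touch $\S^2$ then determine two mutually polar cones
with empty interior, and these determine the curve (Section \ref{sec:rigidity}).

The baseball curve is also one of the sphere-filling ropes, which Gerlach and von
der Mosel \cite{gm2011} classified under a thickness assumption. For simple curves
on a sphere concentric with $\S^2$, \eqref{eq:main} also follows from a recent
covering bound of Pimentel \cite[Cor.~5]{pimentel2026}. None of the results
mentioned above is used here. We need only basic facts on rectifiable curves, the
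Jordan curve theorem, and the fact that two loops in $\S^2$ have even intersection
number.

\section{Minimal Inspection Curves}\label{sec:minimal}

We parameterize a closed rectifiable curve of length $L>0$ by arclength, as a map
$\gamma\colon\R/L\Z\to\R^3$. Then $\gamma$ is $1$-Lipschitz, and $|\gamma'|=1$
almost everywhere \cite[Chap.~2]{bbi}. For $u\in\S^2$ put
$$
f_u(t):=\langle\gamma(t),u\rangle.
$$
As in \cite{gw2024}, $\gamma$ is called an \emph{inspection curve} if
$\S^2\subset\conv(\gamma)$, or equivalently
\begin{equation}\label{eq:inspect}
\max f_u\geq1\quad\text{for all }u\in\S^2.
\end{equation}
Replacing $u$ by $-u$, we then have $\min f_u\leq-1$ as well. An inspection curve
stays within distance $L$ of the origin, condition \eqref{eq:inspect} survives
uniform limits, and length is lower semicontinuous. So the Arzel\`a--Ascoli
theorem provides an inspection curve of least length, which we call
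\emph{minimal}.

The next lemma is our only use of minimality. It is an analytic form of the local
convexity found in \cite[Prop.~4.3]{gw2021}, which was also obtained by pushing
the curve outward.

\begin{lem}\label{lem:concave}
Let $\gamma$ be a minimal inspection curve, and $q:=|\gamma|^2$. Then for all $t$
and $0<\delta\leq L/2$,
$$
q(t+\delta)-2q(t)+q(t-\delta)\leq2\delta^2.
$$
\end{lem}

\begin{proof}
Let $\phi$ be the $L$-periodic function with
$\phi(\tau)=\max\{\delta-|\tau-t|,0\}$ for $|\tau-t|\leq L/2$. For $\epsilon>0$
the curve $\gamma_\epsilon:=(1+\epsilon\phi)\gamma$ satisfies \eqref{eq:inspect},
so its length is at least $L$. Thus
$$
L\leq\int_0^L|\gamma_\epsilon'|\leq\int_0^L\frac{1+|\gamma_\epsilon'|^2}{2}
=L+\epsilon\int_0^L\Big(\phi+\frac{\phi'q'}{2}\Big)+O(\epsilon^2).
$$
Hence the last integral is nonnegative. Its value is
$\delta^2-\frac12\big(q(t+\delta)-2q(t)+q(t-\delta)\big)$.
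\end{proof}

\section{Spherical Caps}\label{sec:caps}

The part of $\S^2$ visible from $x\in\R^3$ is the open cap
$$
D(x):=\{u\in\S^2\mid\langle u,x\rangle>1\},
$$
which is empty when $|x|\leq1$. Define $g(z):=2\sqrt{z-1}/z$ for $z\geq1$, and
$g(z):=0$ for $z\leq1$. Then $g$ is continuous, and since
$z-2\sqrt{z-1}=(\sqrt{z-1}-1)^2$,
\begin{equation}\label{eq:g}
0\leq g\leq1,\qquad\text{and}\qquad g(z)=1\ \text{ only for }z=2.
\end{equation}
Set
$$
A(q,s):=\int_{-\infty}^s g(q-\sigma^2)\,d\sigma.
$$

\begin{lem}\label{lem:cap}
For $x\in\R^3$ and $v\in\S^2$, the part of $D(x)$ in the hemisphere
$\{u\mid\langle u,v\rangle>0\}$ has area $A(|x|^2,\langle x,v\rangle)$.
\end{lem}

\begin{proof}
We may assume that $\rho:=|x|>1$, since otherwise both quantities vanish. Choose
coordinates so that $x=(\rho,0,0)$ and $v=(\sin\psi,-\cos\psi,0)$ with
$|\psi|\leq\pi/2$. Write $u=(\cos\theta\cos\varphi,\cos\theta\sin\varphi,\sin\theta)$,
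where $\theta$ is latitude and $\varphi$ is longitude. Then
$$
\langle u,x\rangle=\rho\cos\varphi\cos\theta,\qquad
\langle u,v\rangle=\sin(\psi-\varphi)\cos\theta.
$$
So our region is given by $-\pi/2<\varphi<\psi$ and $\cos\theta>1/d$, where
$d:=\rho\cos\varphi$. The area element is $\cos\theta\,d\theta\,d\varphi$. For
fixed $\varphi$, the integral in $\theta$ is $2\sqrt{1-1/d^2}$ if $d>1$, and $0$
otherwise. In both cases it equals $g(d^2)\,d$. Substituting
$\sigma=\rho\sin\varphi$, we find that the area is
\[
\int_{-\pi/2}^{\psi}g(\rho^2\cos^2\varphi)\,\rho\cos\varphi\,d\varphi
=\int_{-\rho}^{\rho\sin\psi}g(\rho^2-\sigma^2)\,d\sigma
=A(|x|^2,\langle x,v\rangle).\qedhere
\]
\end{proof}

Next we bound the area which comes into view as we move from $x$ to $y$; compare
\cite[Sec.~6]{gw2021}. For $\ell>0$ put
$$
\alpha(\ell):=\frac{|y|^2-|x|^2}{2\ell}-\frac\ell2,\qquad
\beta(\ell):=\frac{|y|^2-|x|^2}{2\ell}+\frac\ell2,
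$$
and note that
\begin{equation}\label{eq:match}
\beta-\alpha=\ell,\qquad\qquad|x|^2-\alpha^2=|y|^2-\beta^2.
\end{equation}

\begin{lem}\label{lem:step}
If $h>0$ and $|y-x|\leq h$, then
$$
\area\big(D(y)\setminus D(x)\big)\leq A\big(|y|^2,\beta(h)\big)-A\big(|x|^2,\alpha(h)\big).
$$
\end{lem}

\begin{proof}
Denote the right hand side by $F(h)$. If $x=y$, then $F(h)\geq0$ because
$\beta>\alpha$, and we are done. Otherwise write $y=x+\ell v$ with $v\in\S^2$ and
$0<\ell\leq h$. Then $\langle x,v\rangle=\alpha(\ell)$ and
$\langle y,v\rangle=\beta(\ell)$. The set $D(y)\setminus D(x)$ lies in the
hemisphere $\{u\mid\langle u,v\rangle>0\}$, and within that hemisphere
$D(x)\subset D(y)$. So its area is $F(\ell)$ by Lemma \ref{lem:cap}. Finally
$F(\ell)\leq F(h)$, since by \eqref{eq:match}
\[
F'=g(|y|^2-\beta^2)\,\beta'-g(|x|^2-\alpha^2)\,\alpha'=g(|x|^2-\alpha^2)\geq0.\qedhere
\]
\end{proof}

\section{Summation by Parts}\label{sec:sum}

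In this section $\gamma$ is a minimal inspection curve. For a large integer $n$,
we take $n$ equally spaced points on a slightly dilated copy of $\gamma$. Set
$$
\delta:=\frac Ln,\qquad\lambda:=\frac1{1-\delta},\qquad h:=\lambda\delta,\qquad
x_i:=\lambda\gamma(i\delta),\qquad q_i:=|x_i|^2,
$$
where $i\in\Z/n\Z$. Then $|x_{i+1}-x_i|\leq h$. Let $N_n(u)$ be the number of
indices $i$ with $u\in D(x_{i+1})\setminus D(x_i)$. Every point of $\gamma$ is
within distance $\delta/2$ of some $\gamma(i\delta)$, and $\lambda(1-\delta/2)>1$.
So, by \eqref{eq:inspect}, for each $u\in\S^2$ one of the numbers
$\langle x_i,u\rangle$ is greater than $1$ and another is less than $-1$. Hence
\begin{equation}\label{eq:N}
N_n\geq1\quad\text{on }\S^2.
\end{equation}
Next put
$$
\alpha_i:=\frac{q_{i+1}-q_i}{2h}-\frac h2,\qquad
\beta_i:=\frac{q_i-q_{i-1}}{2h}+\frac h2.
$$
Lemma \ref{lem:concave} gives $q_{i+1}-2q_i+q_{i-1}\leq2h^2$, which says exactly
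that $\alpha_i\leq\beta_i$. Therefore, by \eqref{eq:g},
$$
\Delta_n:=\sum_i\int_{\alpha_i}^{\beta_i}\big(1-g(q_i-\sigma^2)\big)\,d\sigma\geq0.
$$
The main estimate now takes one computation:

\begin{prop}\label{prop:key}
We have $\int_{\S^2}N_n+\Delta_n\leq\lambda L$. Consequently $L\geq4\pi$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:step} and a shift of the index,
\begin{align*}
\int_{\S^2}N_n=\sum_i\area\big(D(x_{i+1})\setminus D(x_i)\big)
&\leq\sum_i\big(A(q_{i+1},\beta_{i+1})-A(q_i,\alpha_i)\big)\\
&=\sum_i\big(A(q_i,\beta_i)-A(q_i,\alpha_i)\big)\\
&=\sum_i(\beta_i-\alpha_i)-\Delta_n.
\end{align*}
The last sum telescopes to $nh=\lambda L$. Now \eqref{eq:N} yields
$4\pi\leq\lambda L$, and $\lambda\to1$ as $n\to\infty$.
\end{proof}

If $L=4\pi$, then the same estimate shows that
\begin{equation}\label{eq:limits}
\Delta_n\to0\qquad\text{and}\qquad\int_{\S^2}(N_n-1)\to0.
\end{equation}
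We draw one conclusion from each of these limits.

\begin{lem}\label{lem:height}
If $L=4\pi$, then $|\gamma|\equiv\sqrt2$.
\end{lem}

\begin{proof}
Let $\Phi$ be a primitive of $1-g$. It is strictly increasing by \eqref{eq:g}. For
$i=1,\dots,n$ in turn, let $\sigma$ run from $\beta_i$ down to $\alpha_i$, and
follow the quantity $z:=q_i-\sigma^2$. It varies continuously, because
$q_i-\alpha_i^2=q_{i+1}-\beta_{i+1}^2$ by \eqref{eq:match}. Throughout,
$|\sigma|\leq\max_j|x_j|+h/2\leq M$ for a constant $M$ independent of $n$. Since
$d\Phi(z)/d\sigma=-2\sigma(1-g(z))$, the total variation of $\Phi(z)$ is at most
$2M\Delta_n$.

At an index where $q_i$ is greatest we have $\alpha_i<0<\beta_i$, so $z$ takes the
value $\max q_i$. At an index where $q_i$ is least, $z\leq\min q_i$. Thus
$$
\Phi(\max q_i)-\Phi(\min q_i)\leq2M\Delta_n.
$$
Letting $n\to\infty$, we conclude that $|\gamma|^2$ is a constant $c$. Then
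$\beta_i=-\alpha_i=h/2$, so $\Delta_n\to L(1-g(c))$. Hence $g(c)=1$, which means
that $c=2$.
\end{proof}

We say that a closed curve \emph{alternates} at $u\in\S^2$ if there are
$t_1<t_2<t_3<t_4<t_1+L$ with
$$
f_u(t_1),\,f_u(t_3)>1>f_u(t_2),\,f_u(t_4).
$$
If there is no such $u$, the curve is \emph{nonalternating}. The next observation
is a familiar consequence of equality in a Crofton type count; see for instance
the proof of \cite[Prop.~1]{pimentel2026}.

\begin{lem}\label{lem:alternate}
If $L=4\pi$, then $\gamma$ is nonalternating.
\end{lem}

\begin{proof}
The four inequalities above persist under small changes of $u$ and the $t_j$, and
under a small dilation of $\gamma$. So if they held, then $N_n\geq2$ on a fixed
neighborhood of $u$ for all large $n$. This contradicts \eqref{eq:N} and
\eqref{eq:limits}.
\end{proof}

\section{Polar Cones}\label{sec:rigidity}

In this section $\gamma$ is a nonalternating inspection curve with
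$|\gamma|\equiv\sqrt2$. We will show that it is the baseball curve.

\begin{lem}\label{lem:simple}
The curve $\gamma$ is simple.
\end{lem}

\begin{proof}
Suppose that $\gamma(t_1)=\gamma(t_3)=x$, where $t_1<t_3<t_1+L$. Pick
$t_2\in(t_1,t_3)$ and $t_4\in(t_3,t_1+L)$ with $\gamma(t_2),\gamma(t_4)\neq x$. In
the plane $x^\perp$, any two closed half-planes bounded by lines through the origin
share a ray. So there is $w\perp x$ with $|w|^2=1/2$ and
$\langle w,\gamma(t_j)\rangle\leq0$ for $j=2,4$. The unit vector $u:=x/2+w$
satisfies $f_u(t_1)=f_u(t_3)=1$, while
$f_u(t_j)\leq\langle x,\gamma(t_j)\rangle/2<1$ for $j=2,4$. Turning $u$ slightly
toward $x$ makes $\gamma$ alternate, a contradiction.
\end{proof}

Let
$$
K:=\{u\in\S^2\mid f_u\leq1\text{ everywhere}\}.
$$
This set has no interior points in $\S^2$. Indeed, if $u\in K$, then $f_u(t)=1$
for some $t$ by \eqref{eq:inspect}, and turning $u$ slightly toward $\gamma(t)$
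takes it out of $K$.

Call $t$ \emph{regular} if $\gamma'(t)$ exists and has norm $1$. Regular points
are dense, and at each of them we set
$$
u_\pm(t):=\frac12\big(\gamma(t)\pm\gamma(t)\times\gamma'(t)\big).
$$
Since $\gamma'\perp\gamma$, these are orthogonal unit vectors. Their sum is
$\gamma(t)$, and both are orthogonal to $\gamma'(t)$.

\begin{lem}\label{lem:support}
If $t$ is regular, then $u_\pm(t)\in K$.
\end{lem}

\begin{proof}
Let $u$ be either of these vectors, so that $f_u(t)=1$ and $f_u'(t)=0$. Suppose
that $f_u(t_3)>1$ for some $t_3$, and choose $t_2$ with $f_u(t_2)\leq-1$. Reversing
the direction of $\gamma$ if necessary, we may assume that $t<t_2<t_3<t+L$. Rotate
$u$ slightly about the axis spanned by $\gamma(t)$, toward $\gamma'(t)$. The new
vector $v$ satisfies
$$
f_v(t)=1,\qquad f_v'(t)>0,\qquad f_v(t_2)<1<f_v(t_3).
$$
For small $\epsilon>0$, the points $t+\epsilon$, $t_2$, $t_3$, $t+L-\epsilon$ now
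show that $\gamma$ alternates at $v$, a contradiction.
\end{proof}

By Lemma \ref{lem:simple} and the Jordan curve theorem, the complement of
$\overline\gamma:=\gamma/\sqrt2$ in $\S^2$ has two components. For $u\in K$, the
open cap of radius $\pi/4$ centered at $u$ misses $\overline\gamma$, and so lies in
one of them. This splits $K$ into disjoint sets $K_1$ and $K_2$.

\begin{lem}\label{lem:polar}
For regular $t$, one of the vectors $u_\pm(t)$ lies in $K_1$ and the other in
$K_2$. Furthermore,
\begin{equation}\label{eq:polar}
K_1=\{u\in\S^2\mid\langle u,v\rangle\leq0\text{ for all }v\in K_2\},
\end{equation}
and the same holds with $K_1$ and $K_2$ interchanged.
\end{lem}

\begin{proof}
The quarter of a great circle from $u_+(t)$ to $u_-(t)$ lies in the caps around
its ends, except for its midpoint $\overline\gamma(t)$. The simple curve
$\overline\gamma$ crosses it there, since $\gamma'(t)$ is orthogonal to its plane.
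If both ends were in the same component of $\S^2\setminus\overline\gamma$, then
joining them within that component would produce a loop which meets
$\overline\gamma$ in a single transversal crossing. This is impossible in $\S^2$,
and the first claim follows.

If $u\in K_1$ and $v\in K_2$, then their caps are disjoint. So $u$ and $v$ are at
least $\pi/2$ apart, or $\langle u,v\rangle\leq0$. Conversely, let $u$ belong to
the right hand side of \eqref{eq:polar}. For regular $t$, the first claim gives
$\gamma(t)=w+v$ with $w\in K_1$ and $v\in K_2$. Thus
$f_u(t)\leq\langle u,w\rangle\leq1$. By continuity $u\in K$. Since
$\langle u,u\rangle>0$, we have $u\notin K_2$, and so $u\in K_1$. The argument is
symmetric in $K_1$ and $K_2$.
\end{proof}

\begin{prop}\label{prop:baseball}
In suitable orthonormal coordinates, $\gamma$ traces $B$ once.
\end{prop}

\begin{proof}
By Lemma \ref{lem:polar}, each $K_j$ is the intersection of $\S^2$ with a convex
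cone. Since $K$ has no interior points, neither do these cones. So each lies in a
plane, say $K_1\subset e_1^\perp$ and $K_2\subset e_2^\perp$ for unit vectors
$e_1$, $e_2$. Then $e_2\in K_1$ by \eqref{eq:polar}, so $e_1\perp e_2$. Extend
these vectors to an orthonormal basis $e_1,e_2,e_3$. In the corresponding
coordinates, all $u\in K_1$ and $v\in K_2$ satisfy
\begin{equation}\label{eq:coords}
u=(0,u_2,u_3),\qquad v=(v_1,0,v_3),\qquad u_3v_3=\langle u,v\rangle\leq0.
\end{equation}
For regular $t$, Lemma \ref{lem:polar} expresses $\gamma(t)$ as the sum of an
orthogonal pair of such vectors:
\begin{equation}\label{eq:split}
\gamma(t)=(v_1,\,u_2,\,u_3+v_3),\qquad u_3v_3=0.
\end{equation}

If $u_3$ vanished on all of $K_1$, then $f_{e_2}$ would take only the values
$\pm1$. It would then be constant, although it must take both signs. Likewise
$v_3$ cannot vanish on all of $K_2$. So, after replacing $e_3$ by $-e_3$ if
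necessary, \eqref{eq:coords} yields $u_3\geq0$ on $K_1$ and $v_3\leq0$ on $K_2$.
Now in \eqref{eq:split} either $v=\pm e_1$ or $u=\pm e_2$, and in each case
$\gamma(t)$ lies on one of the semicircles \eqref{eq:baseball}. By continuity
$\gamma$ lies in $B$. Since $\gamma$ and $B$ are both simple closed curves,
$\gamma$ traces $B$ once.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $r=0$, then \eqref{eq:main} is strict. Otherwise, after a translation and a
dilation, we may assume that $r=1$ and $\gamma$ is an inspection curve. Minimal
inspection curves have length at least $4\pi$ by Proposition \ref{prop:key}, which
proves \eqref{eq:main}.

If $L=4\pi$, then $\gamma$ is itself minimal. So $|\gamma|\equiv\sqrt2$ and
$\gamma$ is nonalternating, by Lemmas \ref{lem:height} and \ref{lem:alternate}.
Proposition \ref{prop:baseball} then shows that $\gamma$ traces the baseball curve
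once.

Conversely, let $u\in\S^2$. If $u_3\geq0$, then the maximum of
$\langle\cdot,u\rangle$ on the first pair of semicircles in \eqref{eq:baseball} is
$|u_1|+\sqrt{u_2^2+u_3^2}\geq1$. If $u_3\leq0$, the second pair serves in the same
way. So $B$ is an inspection curve of length $4\pi$. By \eqref{eq:main} the
inradius of its convex hull is exactly $1$, and thus equality holds for $B$.\qed

\end{document}
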